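# Support Recovery for Sparse Signals with Modulation from an Unknown Subspace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guarantees for sparse recovery under non-stationary modulation assume that the modulating waveforms lie in a known subspace. In imaging, that subspace is rarely known, the dictionary is the Fourier basis, and many frames are recorded. We determine how many frames are needed in this setting. For frames of length $N$ with about $J$ active atoms and a shift-incoherent subspace of fixed dimension, a polynomial-time algorithm learns the subspace and recovers every support exactly from $(1+J^2/N)\,\mathrm{polylog}\,N$ noisy frames. The stationary case is multichannel sparse blind deconvolution. There, the same number of noiseless frames gives exact recovery of every invertible filter, up to linear sparsity and with no dependence on the condition number. Earlier guarantees for that problem at linear sparsity require about $N^{4.5}$ frames. Finally, we prove that at constant signal-to-noise ratio, low-degree polynomial estimators need $J^2/N$ frames up to logarithmic factors.

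## I. Introduction

### A. Overview

Xie, Wakin and Tang [1] studied a sparse combination of dictionary atoms in which each atom carries its own unknown modulation. They proved that the group lasso recovers the support when the dictionary is Gaussian and the modulations lie in a known $K$-dimensional subspace.

Their application, single molecule imaging, satisfies neither hypothesis. Its dictionary is the Fourier basis, and its subspace has to be built from a guessed family of point spread functions. However, the experiment records thousands of frames, each with a new random set of emitters. We ask whether these frames can replace knowledge of the subspace, and how many are needed.

Even for $K=1$, theory is far from experiment. This case is multichannel sparse blind deconvolution. Its guarantees for general filters at linear sparsity require a high power of $N$ frames [9]–[11], whereas the experiments in [10] suggest that polylogarithmically many could suffice. We show that the governing quantity is $1+J^2/N$.

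### B. Setup and Notation

Positions $j,k$ and frequencies $m,n,p,r,t$ range over a finite abelian group of order $N$, so signals, images and volumes are all covered. Let $\chi_j(n)$ be its characters. On $\mathbb Z_N$, $\chi_j(n)=e^{2\pi ijn/N}$. The atoms $a_j=N^{-1/2}\chi_j$ form the unitary Fourier matrix $A$, and $S_j=\mathrm{diag}(\chi_j)$ represents a shift by $j$.

We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $\sigma_k(\cdot)$ for the $k$-th largest singular value. For a random scalar, vector or matrix, $\|Z\|_{L^q}=(\mathbb E\|Z\|^q)^{1/q}$. The symbols $\odot$, $*$ and $\mathrm{cum}$ denote entrywise product, convolution and joint cumulant.

Positive constants $C,c$ depend only on the parameter $\nu$ below and on a fixed $\alpha\ge1$, and $N$ exceeds such a constant. "With high probability" means with probability $1-O(N^{-\alpha})$. Running times count real arithmetic operations and singular value decompositions.

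### C. Problem Formulation

We observe $L$ independent frames

$$y_\ell=\sum_j c_{\ell j}D_{\ell j}a_j+\xi_\ell,\qquad D_{\ell j}=\mathrm{diag}(Bh_{\ell j}).\tag{I.1}$$

The matrix $B\in\mathbb C^{N\times K}$, with rows $b_n$, is **deterministic and unknown**. The $c_{\ell j}$ are Bernoulli($\theta$), with $J=\theta N\ge1$. The $h_{\ell j}$ are copies of a real or complex vector $h$ with $\mathbb Eh=0$ and $\mathbb Ehh^H=I_K$. The noise is $\xi_\ell\sim\mathcal{CN}(0,\sigma^2I)$ with $\sigma\ge0$. All these variables are independent.

Put $x_{\ell j}=c_{\ell j}h_{\ell j}$, and let $x$ denote a generic copy. We seek the supports $T_\ell=\{j:c_{\ell j}=1\}$. They are identifiable only up to a common shift, because $B$ can be replaced by $S_sB$.

Our assumptions concern the whitened dictionary. With the convention $0^{-1/2}=0$, define

$$\lambda_n=(\|b_n\|^2+\sigma^2/\theta)^{-1/2},\quad \Lambda=\mathrm{diag}(\lambda_n),\quad \Phi_j=\Lambda\,\mathrm{diag}(a_j)B,\quad \Gamma=\Phi_0^H\Phi_0 .$$

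Thus $\Phi_jx_{\ell j}=\Lambda c_{\ell j}D_{\ell j}a_j$ is the whitened contribution of atom $j$. We have $\Phi_j=S_j\Phi_0$, $\sum_j\Phi_j\Phi_j^H\preceq I$ and $\mathrm{Tr}\,\Gamma\le1$. Let $P_j$ be the orthogonal projector onto the range of $\Phi_j$. For a fixed $\nu\in(0,1)$, we assume:

- **(A1)** $\mathbb E\exp(\nu\|h\|^2)\le2$.
- **(A2)** $|\mathrm{cum}(u^Hx,\overline{u^Hx},v^Hx,\overline{v^Hx})|\ge\nu\theta$ for all unit vectors $u,v\in\mathbb C^K$.
- **(A3)** $\Gamma\succeq\nu I_K$. In particular, $K\le1/\nu$.

The cumulant in (A2) is at least $\theta(\mathbb E|u^Hh|^2|v^Hh|^2-3\theta)$. For real or complex Gaussian $h$ it is at least $\theta(1-\theta)$.

Finally, define the shift coherence $\mu$ and the interference level $\iota$ by

$$\mu=\max_{j\ne0}\|\Phi_0^H\Phi_j\|,\qquad \iota^2=\theta\,\mathrm{Tr}(\Gamma-\Gamma^2)\le\theta .$$

### D. Main Contributions

We prove three results. First, the subspace and the supports in (I.1) can be recovered in polynomial time from $(1+J^2/N)\,\mathrm{polylog}\,N$ frames. Second, for $K=1$ and no noise, the filter and all inputs are recovered exactly, with no assumption on the filter beyond invertibility. Third, low-degree polynomial estimators cannot improve on $J^2/N$ at constant signal-to-noise ratio.

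Polylogarithmically many frames therefore suffice up to $J=\sqrt N$. Beyond that point, the third result is evidence that noise-tolerant efficient algorithms need more.

### E. Related Work

The lifting analyses of blind deconvolution [3], self-calibration [4], blind super-resolution [5], [6] and blind demodulation [1], [2] take $B$ as known. They use one frame and do not need random supports, so they are complementary to this paper.

For multichannel sparse blind deconvolution, we suppress logarithmic factors. Wang and Chi [7] need $L\gtrsim N$, $J\lesssim\sqrt N$ and a filter with a dominant entry. Cosse [8] analyzes a convex program with $L\gtrsim J^2$. For general invertible filters and constant $\theta$, Li and Bresler [9] obtain approximate recovery from about $N^9$ frames. Qu, Li and Zhu [10] need about $N^5$, and Shi and Chi [11] about $N^{4.5}$. These last three bounds also grow with the condition number.

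Generic dictionary learning [12] ignores the shifts and needs at least $N$ frames. Blind calibration of compressive sensors is considered in [13], [14], and frames with a common support in [14], [15]. Convolutional dictionary learning and single-frame deconvolution of short incoherent filters are studied in [16] and [17]. We know of no earlier support recovery guarantee for (I.1) with $K>1$ and unknown $B$.

We borrow several ideas. Fourth-order cumulants are classical in blind equalization [18]. Spectral methods built on products of moment tensors appear in [19]. Rounding by a Gaussian contraction, after a projection that controls its variance, comes from [20], [21]. The lower bound starts from the cumulant inequality of Schramm and Wein [22].

The new ingredients are a statistic on *pairs* of frames, whose convolution structure gives the rate $J^2/N$, and a count of flows on graphs, which gives the same rate from below.

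Section II states the results, Sections III–V prove them, and Section VI concludes.

## II. Main Results

**Theorem II.1 (Support recovery).** *Consider (I.1) under (A1)–(A3). Suppose that $\mu\le c$ and*

$$C\,(1+J^2/N)\log^9N\le L\le N^2 .$$

*Put*

$$\varepsilon=\sqrt{\frac{(1+J^2/N)\log^9N}{L}},\qquad \tau=C\left(\iota\sqrt{\log N}+(\mu+\varepsilon)\log N\right).$$

*A randomized algorithm, given the frames and $K,\theta,\nu$, runs in time $N^C$. It returns $\hat U\in\mathbb C^{N\times K}$ with orthonormal columns, and vectors $\hat v_{\ell j}$. With high probability, there is one shift $s$ for which the following hold.*

1. *The whitened subspace satisfies $\|\hat U\hat U^H-P_s\|\le C(\mu^2+\varepsilon)$.*
2. *Every modulated atom satisfies $\|\hat v_{\ell j}-\Phi_{j+s}x_{\ell,j+s}\|\le\tau$.*
3. *For every $\ell$, the set $\{j:\|\hat v_{\ell j}\|>\tau\}$ is contained in $T_\ell-s$. It equals $T_\ell-s$ if $\min_{j\in T_\ell}\|x_{\ell j}\|>2\tau/\sqrt\nu$.*

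The restriction $L\le N^2$ only simplifies logarithms, and any upper bound on $\tau$ may replace it in part 3. In particular, suppose that $\|h\|\ge\nu$ almost surely and that $\mu$ and $\iota^2$ are at most $c/\log N$. Then $C(1+J^2/N)\log^{11}N$ frames give exact recovery of all supports. Since $\iota^2\le\theta$, this allows $J$ as large as $cN/\log N$.

For example, take $\sigma=0$ and let the rows of $B$ have independent uniformly random directions and arbitrary nonzero lengths. Hoeffding's inequality gives $\Gamma=I/K+o(1)$ and $\mu=O(\sqrt{\log N/N})$. If $K=1$ and $\sigma=0$, then every invertible filter has $\Gamma=1$ and $\mu=\iota=0$, and recovery can be made exact.

**Theorem II.2 (Exact blind deconvolution).** *Let $K=1$ and $\sigma=0$, and let $B=b\in\mathbb C^N$ have no zero entry. Assume (A1), (A2), $\theta\le1-\nu$, and $\Pr(|h|\le u)\le u/\nu$ for all $u>0$. If*

$$L\ge C\,(1+J^2/N)\log^{12}N,$$

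*then with high probability a polynomial-time algorithm recovers $b$ and all $x_{\ell j}$ exactly, up to one common shift and scaling.*

This includes the standard Bernoulli–Gaussian model at every density $1/N\le\theta\le1-\nu$.

For the lower bound, let $K=1$ and draw the $b_n$ independently and uniformly from the unit circle. Let $\mathcal F$ be the family of the $N(N-1)^2$ products

$$f=b_m\bar b_n\bar b_pb_r,\qquad m-n=p-r,\quad m\ne n,\quad r\ne n .$$

These are unchanged by a shift or a global phase. They have mean zero and modulus one, so the trivial estimate $0$ has squared error $1$.

**Theorem II.3 (Lower bound).** *In this setting, let $h$ be circularly symmetric and satisfy (A1). Let $\sigma^2=\theta/\gamma$, where $\gamma\ge1$ is the signal-to-noise ratio. If $D\ge1$ and*

$$L\le\frac{c}{\gamma^4D^{36}}\cdot\frac{J^2}{N},$$

*then any polynomials $Q_f$ of degree at most $D$ in the real and imaginary parts of the frames satisfy*

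$$\frac1{|\mathcal F|}\sum_{f\in\mathcal F}\mathbb E|Q_f-f|^2\ge1-\frac1N .$$

In this model $\mu=0$ and $\Gamma\ge1/2$. Under (A2), Theorem II.1 therefore applies, and the phases of $\hat U$ estimate the same products with average squared error $O(\varepsilon^2)$. For polylogarithmic $\gamma$ and $D$, the two bounds on $L$ match up to logarithmic factors.

## III. Proof of Theorem II.1

We estimate an operator formed from products of fourth-order cumulants. We show that this operator separates the shifted subspaces, extract one of them, and use it as a matched filter. Throughout, $\rho=1+J^2/N$. The hypotheses give $1/N\le\varepsilon\le c$.

### A. Construction of the Estimator

Split the frames into two halves. Steps 1–4 use one half, divided into three batches of $L_0=\lfloor L/6\rfloor$ frames. The constants $C_1,c_1,\beta$ depend only on $\nu$ and are fixed in the proof.

Call $(m,n;p,r)$ *proper* if $m-n=p-r$, $m\ne n$, $r\ne n$ and $r\ne-m$.

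**1) Whitening.** From the first batch, compute $\hat\lambda_n=\big(\frac1{\theta L_0}\sum_\ell|y_\ell(n)|^2\big)^{-1/2}$ and $\hat\Lambda=\mathrm{diag}(\hat\lambda_n)$. Multiply the frames of the other two batches by $\theta^{-1/2}\hat\Lambda$, obtaining $z^{(\ell)}$ and $z'^{(\ell)}$.

**2) Pair statistic.** For each $t$, define the $N\times N$ matrix

$$Z_t(z,z')(m,n)=\sum_{p,r}z_m\bar z_n\bar z_pz_r\;\overline{z'_{m+t}\bar z'_{n+t}\bar z'_pz'_r}.\tag{III.1}$$

The sum is over those $(p,r)$ for which both $(m,n;p,r)$ and $(m+t,n+t;p,r)$ are proper. Set

$$\hat R_t=\frac{\theta^2}{L_0^2}\sum_{\ell,\ell'}Z_t(z^{(\ell)},z'^{(\ell')}).$$

**3) Projection.** Let $\tilde R_t$ minimize $\|R-\hat R_t\|$, to additive accuracy $1/N$, subject to $\max_{m,n}|R(m,n)|\le C_1/N$. This is a semidefinite program. Define an operator on $N\times N$ matrices by

$$\tilde{\mathcal R}(W)(m,m+t)=\sum_n\tilde R_t(m,n)\,W(n,n+t).\tag{III.2}$$

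**4) Rounding.** Repeat the following $\lceil N^{\beta^2+1}\rceil$ times. Draw $\Omega$ with independent $\mathcal{CN}(0,1)$ entries, and let $u$ be a top left singular vector of $\tilde{\mathcal R}(\Omega)$. Then, $\lceil\log_2N\rceil$ times, replace $u$ by a top left singular vector of $W_u:=\tilde{\mathcal R}(uu^H)$.

Among the resulting vectors with $\sigma_K(W_u)\ge c_1$, select one minimizing $\sigma_{K+1}(W_u)$. Let $\hat U$ contain the top $K$ left singular vectors of that $W_u$.

**5) Matched filtering.** For each frame in the other half, put $\hat v_{\ell j}=S_j\hat U\hat U^HS_j^H\hat\Lambda y_\ell$.

Finally, exchange the halves, repeat, and align the two outputs as described in Section III-E.

### B. Important Lemmas

We use three standard inequalities.

**Lemma III.1 (Bernstein).** *Let $Z=\sum_jw_j^Hx_{\ell j}+w^H\xi_\ell$, with deterministic coefficients. For $q\ge2$,*

$$\|Z\|_{L^q}\le C\big(\sqrt q\,\|Z\|_{L^2}+q\max_j\|w_j\|\big).$$

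This follows from Bernstein's inequality, since (A1) gives $\mathbb E|w_j^Hx|^k\le\theta\,k!\,(C\|w_j\|)^k$.

**Lemma III.2** [23]. *If $Y_1,\dots,Y_k$ are martingale differences of dimensions at most $N\times N$, and $q\ge\log N$, then*

$$\Big\|\sum_iY_i\Big\|_{L^q}\le C\sqrt{qk}\,\max_i\|Y_i\|_{L^q}.$$

The cited inequality is $|||\sum_iY_i|||^2\le(q-1)\sum_i|||Y_i|||^2$, where $|||\cdot|||$ is the $L^q$ norm of the Schatten $q$-norm. For $q\ge\log N$, the Schatten and spectral norms differ by a factor of at most $e$.

**Lemma III.3** [24, Theorem 4.1.1]. *An $N\times N$ matrix $W$ with centered jointly Gaussian entries satisfies*

$$\mathbb E\|W\|\le C\sqrt{\log N}\,\max\big(\|\mathbb EWW^H\|,\|\mathbb EW^HW\|\big)^{1/2}.$$

Set $q=(\alpha+4)\log N$. A variable exceeds $e$ times its $L^q$ norm with probability at most $N^{-\alpha-4}$. A maximum over $N$ variables increases an $L^q$ bound by at most a factor $e$. All moment bounds below also hold at constant multiples of $q$, so Hölder's inequality lets us multiply them.

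**Lemma III.4 (Whitening).** *With high probability, $\hat\Lambda=E\Lambda$ for a diagonal matrix $E$ with $\|E-I\|\le\varepsilon$.*

*Proof.* If $\lambda_n=0$, then $y_\ell(n)=0$ and we take $E_{nn}=1$. Otherwise $\theta^{-1/2}\lambda_ny_\ell(n)$ has variance one, and its coefficients have norm at most $J^{-1/2}\le1$. By Lemma III.1, its squared modulus has $L^q$ norm at most $Cq^2$. Lemma III.2 gives $\|\lambda_n^2\hat\lambda_n^{-2}-1\|_{L^q}\le Cq^{5/2}L^{-1/2}$, where $\hat\lambda_n^{-2}$ denotes the empirical average in Step 1. Take a union bound over $n$. ∎

We now condition on the first batch and on this event. Put $\Psi_j=E\Phi_j=S_j\Psi_0$. Each row of $\Psi_j$ has norm at most $2/\sqrt N$, and

$$\sum_j\Psi_j\Psi_j^H\preceq2I,\qquad \Psi_j^H\Psi_j\succeq\frac\nu2I,\qquad \|\Psi_j^H\Psi_k\|\le\tilde\mu:=\mu+3\varepsilon\quad(j\ne k).\tag{III.3}$$

A whitened frame is $z=\theta^{-1/2}\sum_j\Psi_jx_j$ plus independent Gaussian noise, and $\mathbb Ezz^H\preceq2I$.

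**Lemma III.5.** *Independent whitened frames $z,z'$ satisfy*

$$\big\|\max_n|z_n|\big\|_{L^q}\le Cq,\qquad \big\|\max_j\|\Psi_j^Hz\|\big\|_{L^q}\le\frac{Cq}{\sqrt\theta},\qquad \big\|\max_j|z'^HS_jz|\big\|_{L^q}\le\frac{Cq^2\sqrt\rho}{\theta}.$$

*Proof.* For deterministic $w$, Lemma III.1 gives

$$\|w^Hz\|_{L^q}\le C\big(\sqrt q\,\|w\|+q\,\theta^{-1/2}\max_k\|\Psi_k^Hw\|\big).$$

Taking $w$ to be a coordinate vector gives the first bound. Taking a column of $\Psi_j$ gives the second.

For the third, condition on $z$ and apply the inequality to $z'$ with $w=S_jz$. Since $\|w\|\le\sqrt N\|z\|_\infty$ and $\Psi_k^HS_j=\Psi_{k-j}^H$, the first two bounds give $Cq^2(\sqrt N+\theta^{-1})\le Cq^2\sqrt\rho/\theta$. ∎

We next record the structure of the cumulants

$$\kappa(m,n;p,r)=\mathrm{cum}(z_m,\bar z_n,\bar z_p,z_r).$$

Cumulants add over independent summands, and the Gaussian noise contributes nothing at order four. Orthogonality of characters and the row bound on $\Psi_j$ give

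$$\kappa(m,n;p,r)=0\ \text{ unless }m-n=p-r,\qquad |\kappa(m,n;p,r)|\le C/J.\tag{III.4}$$

Similarly, $\mathbb Ez_m\bar z_n=0$ unless $m=n$, and $\mathbb Ez_mz_r=0$ unless $r=-m$. All three pairings therefore vanish on a proper quadruple, and there

$$\mathbb E\,z_m\bar z_n\bar z_pz_r=\kappa(m,n;p,r).\tag{III.5}$$

For $u,v\in\mathbb C^K$, let $\mathcal C(u,v)$ be the $K\times K$ matrix with entries $\theta^{-1}\mathrm{cum}(v^Hx,\overline{u^Hx},x(k),\overline{x(l)})$. Using (A1), and applying (A2) to $u^H\mathcal C(u,v)v$, we get

$$\nu\|u\|\|v\|\le\|\mathcal C(u,v)\|_F\le C\|u\|\|v\|.\tag{III.6}$$

For deterministic $u,v\in\mathbb C^N$, let $\mathcal T(u,v)$ have $(r,p)$ entry $\theta\,\mathrm{cum}(v^Hz,\overline{u^Hz},z_r,\bar z_p)$. Additivity gives

$$\mathcal T(u,v)=\sum_j\Psi_j\,\mathcal C(\Psi_j^Hu,\Psi_j^Hv)\,\Psi_j^H.\tag{III.7}$$

The matrix estimated in Step 2 is

$$R_t(m,n)=\theta^2\sum_{p,r}\kappa(m,n;p,r)\,\overline{\kappa(m+t,n+t;p,r)}.$$

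By (III.4), $|R_t(m,n)|\le C_1/N$. This fixes $C_1$. Let $\mathcal R$ be defined by (III.2) with $R_t$ in place of $\tilde R_t$.

### C. Bounding $\|\tilde R_t-R_t\|$

**Lemma III.6.** *With high probability, $\max_t\|\tilde R_t-R_t\|\le C\varepsilon$.*

*Proof.* Since $R_t$ is feasible in Step 3, it suffices to bound $\hat R_t-R_t$.

Compare the sum in (III.1) with the full sum over $p-r=m-n$. It omits $N$ terms from each diagonal entry and at most four from each other entry. Hence:

(∗) If every term has modulus at most $M$, the omitted terms form a matrix of norm at most $5NM$.

*Size of one pair.* Put $w_m=z_m\bar z'_{m+t}$ and $\zeta_r=z_r\bar z'_r$. The full sum equals

$$w_m\bar w_n\sum_r\zeta_r\bar\zeta_{r+m-n}.$$

The last factor is a convolution matrix in $(m,n)$. Its eigenvalues are $|\sum_r\zeta_r\chi_j(r)|^2=|z'^HS_jz|^2$. By (∗),

$$\|Z_t\|\le\|z\|_\infty^2\|z'\|_\infty^2\max_j|z'^HS_jz|^2+5N\|z\|_\infty^4\|z'\|_\infty^4 .$$

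Since $\theta^2N\le\rho$, Lemma III.5 yields

$$\|\theta^2Z_t\|_{L^q}\le Cq^8\rho.\tag{III.8}$$

*Conditional means.* Fix $z$. By (III.5), averaging over $z'$ replaces the second factor in (III.1) by $\overline{\kappa(m+t,n+t;p,r)}$. After this replacement, the full sum equals

$$\theta^{-1}z_m\bar z_n\,\overline{\mathcal T(z,z)(m+t,n+t)}.$$

Equations (III.3), (III.6) and (III.7) give $\|\mathcal T(z,z)\|\le C\max_j\|\Psi_j^Hz\|^2$. Using (∗) and (III.4),

$$\|\theta^2\mathbb E_{z'}Z_t\|\le C\theta\|z\|_\infty^2\max_j\|\Psi_j^Hz\|^2+C\theta\|z\|_\infty^4 .$$

The right side has $L^q$ norm at most $Cq^4$, with no factor $\rho$. The same argument applies to $\theta^2\mathbb E_zZ_t$.

*Mean.* By (III.4), (III.5) and (∗), $\|\theta^2\mathbb EZ_t-R_t\|\le C\theta^2N/J^2=C/N$.

*Concentration.* Write the Hoeffding decomposition

$$\theta^2Z_t=\theta^2\mathbb EZ_t+F_1(z)+F_2(z')+F_{12}(z,z').$$

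Here $F_1,F_2$ are the centered conditional means, and $F_{12}$ has mean zero in either argument when the other is fixed. Apply Lemma III.2 once to each of the sums of $F_1$ and $F_2$. Apply it twice to the double sum of $F_{12}$, first over $\ell$ and then over $\ell'$, using (III.8). This gives

$$\|\hat R_t-R_t\|_{L^q}\le C\left(\frac1N+\frac{q^{9/2}}{\sqrt L}+\frac{q^9\rho}{L}\right)\le C\varepsilon .$$

A union bound over $t$ completes the proof. ∎

### D. Bounding $\|\hat U\hat U^H-P_s\|$

We work on the event of Lemma III.6. Put $\eta=C(\mu^2+\varepsilon)$, with $C$ large enough that $\eta\ge\tilde\mu^2+\varepsilon$. The hypotheses allow us to make $\eta$ smaller than any given constant.

**Lemma III.7.** *Let $u$ be a unit vector and $\omega_j=\|\Psi_j^Hu\|^2$. There are matrices $Q_j$ with $c\,\omega_jI\preceq Q_j\preceq C\omega_jI$ such that*

$$\Big\|W_u-\sum_j\Psi_jQ_j\Psi_j^H\Big\|\le\eta .$$

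*Proof.* The operator (III.2) acts separately on each diagonal $\{(n,n+t)\}$. Lemma III.6 therefore gives $\|W_u-\mathcal R(uu^H)\|_F\le C\varepsilon$.

Fix $(p,r)$. By (III.4), any two pairs $(m,n)$ with $\kappa(m,n;p,r)\ne0$ differ by some $(t,t)$. Thus, for every unit vector $v$,

$$v^H\mathcal R(uu^H)v=\theta^2\sum_{p,r}\Big|\sum_{m,n}\bar v_mu_n\,\kappa(m,n;p,r)\Big|^2=\|\mathcal T(u,v)\|_F^2 .$$

In particular, $\mathcal R(uu^H)$ is Hermitian.

Put $u^j=\Psi_j^Hu$ and $v^j=\Psi_j^Hv$, and expand the square using (III.7). The $j$-th diagonal term, $\|\Psi_j\mathcal C(u^j,v^j)\Psi_j^H\|_F^2$, is a Hermitian form $(v^j)^HQ_jv^j$. The bounds on $Q_j$ follow from (III.3) and (III.6). The cross terms have total modulus at most

$$\sum_{j\ne k}\|\Psi_j^H\Psi_k\|^2\,\|\mathcal C(u^j,v^j)\|_F\,\|\mathcal C(u^k,v^k)\|_F\le C\tilde\mu^2\Big(\sum_j\|u^j\|\|v^j\|\Big)^2\le C\tilde\mu^2 .$$

The last step uses Cauchy–Schwarz and (III.3). ∎

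We also need a perturbation bound. Suppose $W=W_0+\Delta$, where the range of $W_0$ lies in a subspace $V$. Let $U$ contain the top $k$ left singular vectors of $W$. Then

$$\|(I-P_V)U\|\le\|\Delta\|/\sigma_k(W).\tag{III.9}$$

Indeed, $U=WU'\Sigma^{-1}$, where $U'$ and $\Sigma$ contain the corresponding right singular vectors and singular values.

**Lemma III.8.** *With high probability, Step 4 returns $\hat U$ with $\|\hat U\hat U^H-P_s\|\le C\eta$ for some $s$.*

*Proof.* Let $V_j$ be the range of $\Psi_j$.

*Local convergence.* Suppose $d=\mathrm{dist}(u,V_0)\le1/2$. By (III.3), $\omega_0\ge\nu/4$, and $\omega_j\le C(d+\tilde\mu)^2$ for $j\ne0$. Lemma III.7 gives

$$\|W_u-\Psi_0Q_0\Psi_0^H\|\le C(d^2+\eta),\qquad \sigma_K(\Psi_0Q_0\Psi_0^H)\ge2c_1,\tag{III.10}$$

which fixes $c_1$. Choose a sufficiently small constant $d_0$, and take $\eta$ small relative to it. If $d\le d_0$, then (III.9) shows that the next iterate is within

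$$C(d^2+\eta)\le d/2+C\eta\le d_0$$

of $V_0$. A trial that starts within $d_0$ of $V_0$ therefore ends with $d\le C\eta$. Its final vector satisfies

$$\sigma_K(W_u)\ge c_1,\qquad \sigma_{K+1}(W_u)\le C\eta.\tag{III.11}$$

*A good start occurs.* Let $W=\tilde{\mathcal R}(\Omega)$. By the constraint in Step 3, each entry of $W$ has variance at most $C_1^2/N$. Distinct entries in one row or column lie on different diagonals, so they are independent. Hence $\mathbb EWW^H$ and $\mathbb EW^HW$ are diagonal, with norm at most $C_1^2$. Lemma III.3 gives $\mathbb E\|W\|\le C\sqrt{\log N}$.

Fix a unit vector $u_0\in V_0$. Write $\Omega=g\,u_0u_0^H+\Omega'$, where $g=u_0^H\Omega u_0\sim\mathcal{CN}(0,1)$ is independent of $\Omega'$. By Jensen's and Markov's inequalities, $\|\tilde{\mathcal R}(\Omega')\|\le C\sqrt{\log N}$ with probability at least $1/2$. Independently, $|g|\ge\beta\sqrt{\log N}$ with probability $N^{-\beta^2}$.

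When both events occur, $\|W/g-W_{u_0}\|\le C/\beta$. For a sufficiently large constant $\beta$, (III.9) and (III.10) then place the starting vector within $d_0$ of $V_0$. The probability that no trial has such a start is at most $e^{-N/2}$.

*The selected vector is good.* The selection rule now guarantees (III.11) for the selected $u$. Let $\omega_s\ge\omega_k$ be its two largest weights. Then

$$\sum_j\Psi_jQ_j\Psi_j^H\succeq c\,\omega_k\,(\Psi_s\Psi_s^H+\Psi_k\Psi_k^H).$$

The matrix in parentheses has $2K\ge K+1$ eigenvalues of size at least $\nu/2-\tilde\mu\ge\nu/4$. Lemma III.7 and (III.11) therefore force $\omega_k\le C\eta$. Consequently, $\|W_u-\Psi_sQ_s\Psi_s^H\|\le C\eta$.

By (III.9), $\|\hat U\hat U^H-P_{V_s}\|\le C\eta$. Finally, $\|P_{V_s}-P_s\|\le C\varepsilon$ because $\Psi_s=E\Phi_s$. ∎

### E. Proof of Theorem II.1

Lemma III.8 proves part 1. Condition on $\hat U$ and $\hat\Lambda$, and take a frame $y$ from the other half. Put $k=j+s$. Then

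$$S_j\hat U\hat U^HS_j^HE=P_k+\Delta_j,$$

where $\|\Delta_j\|\le C\eta$ and $\mathrm{rank}\,\Delta_j\le2K$. Writing $\Lambda y=\Phi_kx_k+y'$, we obtain

$$\hat v_j-\Phi_kx_k=P_ky'+\Delta_j\Lambda y .$$

For the first term, $\|P_ky'\|\le\nu^{-1/2}\|\Phi_k^Hy'\|$. Since $x_k$ and $y'$ are independent,

$$\mathbb E\|\Phi_k^Hy'\|^2=\mathbb E\|\Phi_k^H\Lambda y\|^2-\mathbb E\|\Gamma x_k\|^2=\theta\,\mathrm{Tr}\,\Gamma-\theta\,\mathrm{Tr}\,\Gamma^2=\iota^2 .$$

The coefficient of each $x_i$ in $\Phi_k^Hy'$ has norm at most $\mu$. Lemma III.1 gives $\|P_ky'\|_{L^q}\le C(\iota\sqrt q+\mu q)$.

For the second term, apply Lemma III.1 along each of the at most $2K$ right singular vectors of $\Delta_j$. This gives $\|\Delta_j\Lambda y\|_{L^q}\le C\eta q$. A union bound over the at most $N^3$ pairs $(\ell,j)$ proves part 2 for this half.

The exchanged run has its own estimate $\hat U'$ and shift $s'$. For $j\ne k$ we have $\|P_jP_k\|\le\mu/\nu$, and hence $\|P_j-P_k\|\ge1/2$. The unique minimizer of $\|S_j\hat U'\hat U'^HS_j^H-\hat U\hat U^H\|$ is therefore $j=s-s'$. Relabeling the second output by this shift proves part 2 for all frames.

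Part 3 follows from part 2 and $\|\Phi_kx\|\ge\sqrt\nu\,\|x\|$. Every step takes time $N^C$. ∎

## IV. Proof of Theorem II.2

We refine the estimate of Theorem II.1 by repeatedly fitting an inverse filter to the entries that appear to be zero.

### A. Construction of the Inverse Filter

Apply Theorem II.1 to $C\rho\log^{12}N$ frames, so that $\varepsilon\le c\log^{-3/2}N$. Absorb the resulting shift and phase into $b$. Conditionally on these frames, the unused frames still satisfy all the hypotheses, and $\|\hat U-\Phi_0\|\le C\varepsilon$.

To each filter $g\in\mathbb C^N$, associate the vector $w$ defined by $g\odot b=\sum_kw(k)\chi_k$. Then

$$A^H(g\odot y_\ell)=w*x_\ell,\qquad \|w\|=N^{-1/2}\|g\odot b\| .$$

Let $w^\perp$ be $w$ with its entry at $0$ set to zero. Call $g$ *$d$-accurate* if $1/2\le|w(0)|\le2$ and $\|w^\perp\|\le d$. Since $\Phi_0(n)=N^{-1/2}b_n/|b_n|$, the filter $g(n)=\sqrt N\,\overline{\hat U(n)}\,\hat\lambda_n$ is $C\varepsilon$-accurate.

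Given a $d$-accurate filter, one round of refinement uses $L_1=\lceil C\log^5N\rceil$ unused frames. Put

$$\delta=Cd\sqrt{\log N},\qquad O_\ell=\{j:|A^H(g\odot y_\ell)(j)|\le\delta\}.$$

The new filter $g'$ solves the eigenvector problem

$$\text{minimize }\ F(g')=\sum_\ell\sum_{j\in O_\ell}|A^H(g'\odot y_\ell)(j)|^2\quad\text{subject to}\quad\frac1N\sum_n\frac{|g'(n)|^2}{\hat\lambda_n^2}=1 .$$

By Lemma III.4, the vector $w'$ associated with any feasible filter has norm $1+O(\varepsilon)$.

### B. Bounding $\|w'^\perp\|$

**Lemma IV.1.** *Let $M$ count the coefficients in the new batch with $0<|x_{\ell j}|\le4\delta$. With probability $1-O(N^{-\alpha-1})$,*

$$\|w'^\perp\|^2\le\frac{C\delta^2M}{JL_1}.$$

*Proof.* The new frames are independent of $w$. By (A1) and the sub-Gaussian tail bound, $\|w^\perp*x_\ell\|_\infty\le\delta$ for all frames in the batch. Hence $O_\ell$ contains the complement of $T_\ell$, and $|x_{\ell j}|\le4\delta$ on $O_\ell$.

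A feasible multiple of the true inverse filter has $w^\perp=0$ and $|w(0)|\le2$. Comparing with it gives

$$F(g')\le64\,\delta^2M.\tag{IV.1}$$

On vectors $v$ with $v(0)=0$, consider the Hermitian form $H_\ell(v)=\sum_{j\notin T_\ell}|(v*x_\ell)(j)|^2$. The entry $(v*x_\ell)(j)$ is independent of $c_{\ell j}$, so

$$\mathbb EH_\ell(v)=(1-\theta)J\|v\|^2\ge\nu J\|v\|^2 .$$

The matrix of $H_\ell$ has norm at most $\max_n|\sum_j\chi_j(n)x_{\ell j}|^2$. By Lemma III.1, this has $L^q$ norm at most $CJq^2$. Lemma III.2 bounds the deviation of $\sum_\ell H_\ell$ from its mean by $CJq^{5/2}\sqrt{L_1}\le\nu JL_1/2$. This bound holds simultaneously for all $v$, so

$$F(g')\ge\sum_\ell H_\ell(w'^\perp)\ge\tfrac12\nu JL_1\|w'^\perp\|^2 .$$

Combine this with (IV.1). ∎

### C. Proof of Theorem II.2

The count $M$ is binomial with mean at most $4JL_1\delta/\nu$. Thus $M\le C(JL_1\delta+\log N)$ with probability $1-O(N^{-\alpha-1})$. When $d\le c\log^{-3/2}N$, Lemma IV.1 gives

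$$\|w'^\perp\|^2\le Cd^2\log N\left(d\sqrt{\log N}+\frac{\log N}{L_1}\right)\le\frac{d^2}4 .$$

Since $\|w'\|=1+O(\varepsilon)$, the new filter is $d/2$-accurate.

After $C\log N$ rounds, which use $C\log^6N$ frames, we have $\delta\le N^{-\alpha-3}$. In the next round $M=0$ with high probability. Lemma IV.1 then gives $w'^\perp=0$, so $g'\odot b$ is a nonzero constant. This determines $b$ up to scale, and applying $g'$ to every frame recovers all inputs exactly. ∎

## V. Proof of Theorem II.3

### A. Reduction to Cumulants

**Lemma V.1** [22, Theorem 2.2]. *Let $f$ be a real random variable and $X$ a real random vector, both with finite moments of all orders. Let $Y=X+Z$, where $Z$ is standard Gaussian and independent of $(f,X)$. The projection $f_{\le D}$ of $f$ onto polynomials of degree at most $D$ in $Y$ satisfies*

$$\mathbb Ef_{\le D}^2\le\sum_{k=0}^D\frac1{k!}\sum_{i_1,\dots,i_k}\mathrm{cum}(f,X_{i_1},\dots,X_{i_k})^2 .$$

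Apply this to the real and imaginary parts of $f\in\mathcal F$. The inner sum is the squared norm of a tensor, so it is invariant under a unitary change of coordinates. We may therefore use the variables

$$X_{\ell,n,+}=b_n\sqrt{\gamma/J}\sum_j\chi_j(n)x_{\ell j},\qquad X_{\ell,n,-}=\overline{X_{\ell,n,+}},$$

which are the noiseless observations divided by $\sigma$ and their conjugates. Since $\mathbb Ef=0$,

$$\sum_{f\in\mathcal F}\mathbb E|f_{\le D}|^2\le\sum_{k=1}^D\Sigma_k,\qquad \Sigma_k=\sum_{f\in\mathcal F}\sum_{i_1,\dots,i_k}|\mathrm{cum}(f,X_{i_1},\dots,X_{i_k})|^2.\tag{V.1}$$

Each index $i$ consists of a frame, a frequency and a sign.

### B. Bounding $\Sigma_k$

**Lemma V.2.** *If $J^2\ge N$, then $\Sigma_k=0$ for $k<4$, and for $k\ge4$,*

$$\Sigma_k\le N^2(C\gamma k^9)^k\,(LN/J^2)^{k/4}.$$

*Proof.* Condition on $b$ and use the law of total cumulance [25]. Since $f$ is a function of $b$,

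$$\mathrm{cum}(f,X_{i_1},\dots,X_{i_k})=\sum_\pi\mathrm{cum}\Big(f,\big(\mathrm{cum}(X_I\mid b)\big)_{I\in\pi}\Big),\tag{V.2}$$

where $\pi$ ranges over the at most $k^k$ partitions of $\{1,\dots,k\}$.

*One block.* We have $\mathrm{cum}(X_I\mid b)=\kappa_Ib^I$. Here $\kappa_I$ is deterministic, and $b^I$ is the product of the factors $b_n^{\pm1}$ in the block. The coefficient $\kappa_I$ vanishes unless:

- all indices in $I$ belong to one frame, by independence;
- the two signs occur equally often, by circular symmetry;
- the signed frequencies sum to zero, by orthogonality of characters.

By (A1) and the moment–cumulant formula, a cumulant of order $l$ in $x$ and $\bar x$ has modulus at most $\theta(Cl)^{2l}$. Hence

$$|\kappa_I|^2\le J^{2-|I|}\,\gamma^{|I|}\,(Ck)^{4|I|}.\tag{V.3}$$

A block of size two with $\kappa_I\ne0$ has $b^I=1$. A constant argument makes the outer cumulant vanish. Thus every block of a contributing partition has size at least four, and the number $v$ of blocks is at most $k/4$.

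*A connected graph.* The cumulant of the $v+1$ unimodular variables $f,(b^I)_{I\in\pi}$ has modulus at most $(v+1)^{v+1}\le k^k$. Regard these variables as vertices, and their $k+4$ factors $b_n^{\pm1}$ as signed half-edges.

If the cumulant is nonzero, two conditions hold. First, each frequency occurs equally often with both signs, because the law of each $b_n$ is rotation invariant. Second, the vertices cannot be divided into two nonempty families with disjoint frequencies, because such families would be independent.

By the first condition, we can match positive half-edges to negative half-edges of the same frequency. Every vertex of the resulting directed multigraph has equal in-degree and out-degree, so no edge is a bridge.

Choose a matching with the fewest components. If it has more than one, the second condition supplies edges of the same frequency in two different components. Exchanging their heads joins those components, since neither edge is a bridge. This contradicts minimality, so some matching is connected.

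*Counting.* Fix $\pi$. There are at most $2^k$ sign patterns, $(k/2+2)!\le k^k$ matchings, and $L^v$ assignments of frames.

The signed frequencies sum to zero at every vertex, including $f$. They therefore form a group-valued flow on a connected multigraph with $k/2+2$ edges and $v+1$ vertices. A flow is determined by its values outside a spanning tree, so there are $N^{k/2+2-v}$ flows. Each flow also determines the member $f\in\mathcal F$.

Apply Cauchy–Schwarz to (V.2), and use (V.3) and this count. We obtain

$$\Sigma_k\le(C\gamma k^9)^k\max_{v\le k/4}L^vN^{k/2+2-v}J^{2v-k}=N^2(C\gamma k^9)^k\Big(\frac N{J^2}\Big)^{k/2}\max_{v\le k/4}\Big(\frac{LJ^2}N\Big)^v .$$

Since $LJ^2/N\ge1$, the maximum is at most $(LJ^2/N)^{k/4}$. ∎

### C. Proof of Theorem II.3

The hypothesis implies $J^2\ge N$. For small enough $c$, it also implies $C\gamma D^9(LN/J^2)^{1/4}\le1/2$. By (V.1) and Lemma V.2,

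$$\sum_{f\in\mathcal F}\mathbb E|f_{\le D}|^2\le N^2\sum_{k\ge4}2^{-k}=\frac{N^2}8 .$$

Now use $|\mathcal F|\ge N^3/4$ and $\mathbb E|Q_f-f|^2\ge1-\mathbb E|f_{\le D}|^2$. ∎

## VI. Conclusion

With a Fourier dictionary and random activations, $(1+J^2/N)\,\mathrm{polylog}\,N$ frames can replace knowledge of the modulation subspace. The same number solves multichannel sparse blind deconvolution exactly for every invertible filter. At constant signal-to-noise ratio, low-degree polynomial estimators cannot improve on this rate beyond logarithmic factors.

Several limits remain. The logarithmic powers are not optimized, the exponent of the running time depends on $\nu$, and we have not tested the algorithm numerically. The lower bound concerns polynomial estimators in noise, so it does not cover all efficient algorithms or noiseless data. Finally, the shift coherence condition in Theorem II.1 excludes strongly overlapping smooth point spread functions and low-pass super-resolution. Removing it is the main step still needed to cover the imaging experiment of [1].

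## References

[1] Y. Xie, M. B. Wakin, and G. Tang, "Support recovery for sparse signals with unknown non-stationary modulation," arXiv:1910.13104, 2019.

[2] Y. Xie, M. B. Wakin, and G. Tang, "Simultaneous sparse recovery and blind demodulation," arXiv:1902.05023, 2019.

[3] A. Ahmed, B. Recht, and J. Romberg, "Blind deconvolution using convex programming," *IEEE Trans. Inf. Theory*, 2014.

[4] S. Ling and T. Strohmer, "Self-calibration and biconvex compressive sensing," *Inverse Problems*, 2015.

[5] Y. Chi, "Guaranteed blind sparse spikes deconvolution via lifting and convex optimization," *IEEE J. Sel. Topics Signal Process.*, 2016.

[6] D. Yang, G. Tang, and M. B. Wakin, "Super-resolution of complex exponentials from modulations with unknown waveforms," *IEEE Trans. Inf. Theory*, 2016.

[7] L. Wang and Y. Chi, "Blind deconvolution from multiple sparse inputs," *IEEE Signal Process. Lett.*, 2016.

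[8] A. Cosse, "A note on the blind deconvolution of multiple sparse signals from unknown subspaces," *Proc. SPIE, Wavelets and Sparsity XVII*, 2017.

[9] Y. Li and Y. Bresler, "Multichannel sparse blind deconvolution on the sphere," *IEEE Trans. Inf. Theory*, 2019.

[10] Q. Qu, X. Li, and Z. Zhu, "A nonconvex approach for exact and efficient multichannel sparse blind deconvolution," arXiv:1908.10776, 2019.

[11] L. Shi and Y. Chi, "Manifold gradient descent solves multi-channel sparse blind deconvolution provably and efficiently," *IEEE Trans. Inf. Theory*, 2021.

[12] D. Spielman, H. Wang, and J. Wright, "Exact recovery of sparsely-used dictionaries," *COLT*, 2012.

[13] C. Bilen, G. Puy, R. Gribonval, and L. Daudet, "Convex optimization approaches for blind sensor calibration using sparsity," arXiv:1308.5354, 2013.

[14] Y. Li, K. Lee, and Y. Bresler, "Blind gain and phase calibration via sparse spectral methods," arXiv:1712.00111, 2017.

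[15] W. Wang, B. Guo, Z. Yang, S. Chen, and J. Shi, "Jointly sparse blind deconvolution via Riemannian optimization," arXiv:2608.04465, 2026.

[16] Q. Qu, Y. Zhai, X. Li, Y. Zhang, and Z. Zhu, "Geometric analysis of nonconvex optimization landscapes for overcomplete learning," *ICLR*, 2020.

[17] H.-W. Kuo, Y. Zhang, Y. Lau, and J. Wright, "Geometry and symmetry in short-and-sparse deconvolution," *SIAM J. Math. Data Sci.*, 2020.

[18] O. Shalvi and E. Weinstein, "New criteria for blind deconvolution of nonminimum phase systems (channels)," *IEEE Trans. Inf. Theory*, 1990.

[19] S. B. Hopkins, T. Schramm, J. Shi, and D. Steurer, "Fast spectral algorithms from sum-of-squares proofs: tensor decomposition and planted sparse vectors," *STOC*, 2016.

[20] T. Ma, J. Shi, and D. Steurer, "Polynomial-time tensor decompositions with sum-of-squares," *FOCS*, 2016.

[21] T. Schramm and D. Steurer, "Fast and robust tensor decomposition with applications to dictionary learning," *COLT*, 2017.

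[22] T. Schramm and A. S. Wein, "Computational barriers to estimation from low-degree polynomials," *Ann. Statist.*, 2022.

[23] D. Huang, J. Niles-Weed, J. A. Tropp, and R. Ward, "Matrix concentration for products," *Found. Comput. Math.*, 2022.

[24] J. A. Tropp, "An introduction to matrix concentration inequalities," *Found. Trends Mach. Learn.*, 2015.

[25] D. R. Brillinger, "The calculation of cumulants via conditioning," *Ann. Inst. Statist. Math.*, 1969.
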